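\documentclass{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\p}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\cA}{{\cal A}}
\newcommand{\dd}{{\mathsf d}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title{Approximate controllability of the viscous Burgers equation on the real line by one scalar control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the viscous Burgers equation on the real line with bounded initial data. Shirikyan proved that it is approximately controllable, in local topologies and with a global bound on the final state, by a force ranging over a space of dimension~$11$. We lower this dimension to~$1$. If~$g$ is a trigonometric polynomial with $\inf g>0$, then forces of the form $a(t)g(x)$ ensure approximate controllability at any given time if and only if~$g$ is not periodic. The positivity threshold is sharp: if~$g$ is lowered by a constant so that its infimum becomes slightly negative, controllability fails at every time.
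\end{abstract}

\section{Introduction}
\label{s1}
We are concerned with the control problem
\begin{gather}
\p_t u-\mu\p_x^2u+u\p_xu=h(t,x)+\eta(t,x), \quad x\in\R,\label{1.1}\\
u(0,x)=u_0(x).\label{1.2}
\end{gather}
The viscosity $\mu>0$ and the regular force~$h$ are given, $u_0\in L^\infty(\R)$, and the control~$\eta$ is a smooth function of time with values in a finite-dimensional space~$E$. Approximate controllability at time~$T$ means that $u(T)$ can be made as close as we wish to a given bounded target on as long an interval as we wish, while its norm on the whole line obeys a bound independent of the accuracy and of the interval; see Definition~\ref{d2.1}.

For a finite set $\Lambda\subset\R$, let~$E_\Lambda$ be the span of $\cos(\lambda x)$ and $\sin(\lambda x)$, $\lambda\in\Lambda$. Shirikyan~\cite{S14} proved approximate controllability at any time for $E=E_\Lambda$ with $\Lambda=\{0,\lambda_1,\lambda_2,2\lambda_1,2\lambda_2,\lambda_1+\lambda_2\}$, where $\lambda_1,\lambda_2>0$ are incommensurable. This space has dimension~$11$. We show that a single line in it is enough. The following theorem is a particular case of our results.

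\medskip
\noindent
{\bf Main Theorem.}
{\it Let $T>0$ be arbitrary, let~$g$ be a real trigonometric polynomial, and let $E=\R g$.

{\rm(i)} If $\inf g>0$, then Eq.~\eqref{1.1} is approximately controllable at time~$T$ if and only if~$g$ is not periodic.

{\rm(ii)} If $g=c+\cos(\lambda_1x)+\cos(\lambda_2x)$ with incommensurable $\lambda_1,\lambda_2>0$, then Eq.~\eqref{1.1} is approximately controllable at time~$T$ for $|c|>2$ and is not for $|c|<2$.}

\medskip
Section~\ref{s2} contains a necessary and sufficient condition for every space of trigonometric polynomials that contains a uniformly positive function or is of the form~$E_\Lambda$, as well as a result on uniform approximation that applies to the circle. We do not classify all control spaces. In particular, the case $|c|=2$ is left open.

Controllability by finite-dimensional forces goes back to Agrachev and Sarychev~\cite{AS05}. Their method is the basis of~\cite{S14}, and for the Burgers equation on a bounded interval it works with two controls~\cite{S18}. Variants based on short large pulses were developed by Glatt-Holtz, Herzog, and Mattingly~\cite{GHM}, and for bilinear problems by Duca and Nersesyan~\cite{DN}, Duca, Pozzoli, and Urbani~\cite{DPU}, and Kazandjian, Pozzoli, and Sigalotti~\cite{KPS}; see also the recent papers~\cite{Zhao,BDP}. Our saturation step is of this type, and it is all that is needed at the inviscid level for the spaces~$E_\Lambda$. With one control, however, saturation stops at once: the nonlinearity generates the direction $-g\p_xg$, but not its opposite. The role of such quadratic terms is discussed by Beauchard and Pozzoli~\cite{BP}. For the Burgers equation on an interval with a scalar control, Marbach~\cite{M} and Nguyen and Tran~\cite{NT} found quadratic obstructions to local null controllability. We are not aware of an earlier global approximate controllability result for~\eqref{1.1} with a single control, on the line or on the circle.

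We get round this difficulty by Coron's return method~\cite[Chapter~6]{C}, which was applied to the Burgers equation by Chapouly~\cite{Ch} and to finite-dimensional forces by Nersesyan~\cite{N}. The fluid is brought to a high speed, at which all translates of~$g$ act as independent controls, and is then stopped. Uniform flows were used to transport the action of a control in~\cite{Ch} and by Nersesyan and Rissel~\cite{NR}. In our case, the flow has to be created and removed by the non-uniform profile~$g$ itself. The main point is to do so without forming shocks and with a deformation that remains bounded as the speed tends to infinity.

\smallskip
Section~\ref{s2} gives the precise statements and the plan of the proof. Section~\ref{s3} deals with the Cauchy problem. The positive results are proved in Section~\ref{s4} and the negative ones in Section~\ref{s5}.

\subsection*{Notation}
We write $J_T=[0,T]$ and $\|f\|_k=\max_{0\le j\le k}\sup_\R|f^{(j)}|$.

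\smallskip\noindent
$C_b^\infty$ is the Fr\'echet space of smooth functions for which all these norms are finite.

\smallskip\noindent
$H_{\rm ul}^s$ is the uniformly local Sobolev space, with the norm $\sup_x\|f\|_{H^s([x,x+1])}$.

\smallskip\noindent
A {\it trigonometric polynomial\/} is a real-valued finite sum $\sum c_\lambda e^{i\lambda x}$ with $\lambda\in\R$; its mean value is~$c_0$. The {\it spectrum\/} of a finite-dimensional space~$E$ of such functions is the finite symmetric set of frequencies occurring in its elements.

\smallskip\noindent
$\Gamma$ is the additive group generated by the spectrum of~$E$, and~$\cA$ is the closure in~$C_b^\infty$ of the trigonometric polynomials with frequencies in~$\Gamma$.

\section{Main results and scheme of their proof}
\label{s2}
Throughout the paper, $T>0$ and $h\in L^2(J_T,H_{\rm ul}^s)$ for all $s\ge0$. We use the notion of controllability introduced in~\cite{S14}.

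\begin{definition}\label{d2.1}
Equation~\eqref{1.1} is {\it approximately controllable at time~$T$ by an $E$-valued control\/} if, given an integer $s\ge0$, functions $u_0\in L^\infty$ and $\hat u\in H_{\rm ul}^s\cap L^\infty$, and numbers $\e,r>0$, one can find $\eta\in C^\infty(J_T,E)$ for which the solution of~\eqref{1.1}, \eqref{1.2} satisfies
\begin{equation}\label{2.1}
\|u(T)\|_{H_{\rm ul}^s\cap L^\infty}\le K_s,\qquad \|u(T)-\hat u\|_{H^s([-r,r])}<\e.
\end{equation}
Here~$K_s$ is independent of~$\e$ and~$r$ and depends on~$u_0$ and~$\hat u$ only through their norms in the above spaces.
\end{definition}

Let~$E$ be a finite-dimensional space of trigonometric polynomials with spectrum~$\Lambda$. We consider two hypotheses:
\begin{itemize}
\item[(P)] $E$ contains a function~$g$ with $\inf g>0$;
\item[(T)] $E=E_\Lambda$, that is, $E$ is invariant under translations.
\end{itemize}

\begin{theorem}\label{t2.2}
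Suppose that {\rm(P)} or {\rm(T)} holds. Then Eq.~\eqref{1.1} is approximately controllable at time~$T$ by an $E$-valued control if and only if~$\Lambda$ contains two non-zero incommensurable numbers.
\end{theorem}

The sufficiency will be deduced from a result in which the approximation is uniform on the line. Let~$u^0$ be the solution of~\eqref{1.1}, \eqref{1.2} with $\eta=0$.

\begin{theorem}\label{t2.3}
Let $\psi\in\cA$. Suppose that {\rm(P)} holds, or that {\rm(T)} holds and~$\psi$ has zero mean value. Then for any $u_0\in L^\infty$, $k\ge0$, and $\e>0$ there is $\eta\in C^\infty(J_T,E)$ such that
$$
\|u(T)-u^0(T)-\psi\|_k<\e.
$$
\end{theorem}

For example, on the circle $\R/2\pi\Z$, the states reachable from any~$u_0$ at any time by the forces $a(t)(2+\sin x)$ are dense in every Sobolev space.

The next theorem shows that two close zeros of the profile destroy controllability, even if the first inequality in~\eqref{2.1} is not required.

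\begin{theorem}\label{t2.4}
Let $g_n\in C_b^\infty$ be bounded in the norm $\|\cdot\|_4$ and converge locally uniformly to a function~$g_*$ whose primitive $V_*(x)=\int_0^xg_*$ takes both signs. Suppose that $g_n(0)=g_n(\ell_n)=0$, where $0<\ell_n\to0$. Then there are~$r$ and~$n_0$ with the following property: for any $n\ge n_0$, $T$, and~$h$, there are $\hat u\in C_b^\infty$ and $\e>0$ such that
$$
\|u(T)-\hat u\|_{L^1([-r,r])}\ge\e\quad\mbox{for all $u_0\in L^\infty$ and $\eta\in C^\infty(J_T,\R g_n)$}.
$$
\end{theorem}

\begin{corollary}\label{c2.5}
In each of the following cases, Eq.~\eqref{1.1} is not approximately controllable by an $\R g$-valued control, whatever~$T$ and~$h$ are:

{\rm(a)} $g=g_0-c$, where~$g_0$ is a non-constant trigonometric polynomial with $\inf g_0=0$, and $c>0$ is sufficiently small;

{\rm(b)} $g=c+\cos(\lambda_1x)+\cos(\lambda_2x)$, where $\lambda_1,\lambda_2>0$ are incommensurable and $|c|<2$.
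\end{corollary}

Theorem~\ref{t2.2} and Corollary~\ref{c2.5} contain the Main Theorem. We now describe how Theorem~\ref{t2.3} is proved. The controls are constructed for the characteristics of the inviscid equation,
\begin{equation}\label{2.2}
\ddot X=\eta(t,X),\qquad X=X(t,y),\quad y\in\R.
\end{equation}
A {\it state\/} is a pair $(\xi,p)$ of functions of~$y$ such that $\xi-y,p\in C_b^\infty$. A {\it motion\/} is a solution of~\eqref{2.2} on a compact time interval for which $(X(t),\dot X(t))$ is a state. It {\it starts from rest\/} if its initial state is~$(y,0)$, and it is {\it regular\/} if $\inf_{t,y}\p_yX>0$. For a regular motion, we define the {\it velocity field\/}~$U$ and the {\it distortion\/}~$\dd_k$ by
$$
U(t,X(t,y))=\dot X(t,y),\qquad \dd_k(X)=\sup_t\|\log\p_yX(t)\|_k.
$$
Thus $\p_tU+U\p_xU=\eta$.

\medskip
\underline{\sl Step~1: Reduction to the inviscid problem}.
On a short time interval, the effect of the viscosity, of~$h$, and of the initial state can be estimated in terms of the distortion alone, however large the control is. This reduces Theorem~\ref{t2.3} to the following statement.

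\begin{proposition}\label{p2.6}
Under {\rm(P)} or {\rm(T)}, there are numbers~$T_1$ and~$B_k$, $k\ge0$, such that, for any~$\psi$ as in Theorem~\ref{t2.3}, any~$k$, and any $\e>0$, one can find two regular motions~$X^\pm$ on $[0,T_1]$, starting from rest and with controls in $C_0^\infty((0,T_1),E)$, for which $\dd_k(X^\pm)\le B_k$ and
\begin{equation}\label{2.3}
\bigl\|\p_yX^+\,(U^++U^-)\circ X^+-\psi\bigr\|_k<\e\quad\mbox{at $t=T_1$}.
\end{equation}
\end{proposition}

\underline{\sl Step~2: Saturation}.
Fix~$k$. We call a trigonometric polynomial~$f$ {\it admissible\/} if for any state $(\xi,p)$ and any $\e>0$ there are $\tau<\e$ and a piecewise constant control $[0,\tau]\to E_\Lambda$ such that the motion issued from $(\xi,p)$ satisfies
$$
\sup_{t\le\tau}\|X(t)-\xi\|_k<\e,\qquad \|\dot X(\tau)-p-f(\xi)\|_k<\e.
$$

\begin{proposition}\label{p2.7}
For any~$k$, all trigonometric polynomials with frequencies in $\Gamma\setminus\{0\}$ are admissible. If $0\in\Lambda$, the same is true for frequencies in~$\Gamma$.
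\end{proposition}

This settles case~(T). Under~(P), the controls with values in~$E_\Lambda$ still have to be produced.

\medskip
\underline{\sl Step~3: Acceleration}.
The next proposition is the heart of the argument.

\begin{proposition}\label{p2.8}
Suppose that {\rm(P)} holds. Then there is $T_0>0$ and, for every $M\in\R$ of sufficiently large modulus, a number~$\theta_M$ and a regular motion~$X_M$ on $[0,T_0]$, starting from rest and with a piecewise smooth $\R g$-valued control, such that, for any~$k$, we have $\sup_M\dd_k(X_M)<\infty$ and
\begin{equation}\label{2.4}
\|X_M(T_0)-\theta_M-\xi^\pm\|_k+\|\dot X_M(T_0)-M-p^\pm\|_k\to0\quad\mbox{as $M\to\pm\infty$}.
\end{equation}
Here $\xi^\pm-y$ and $p^\pm$ belong to~$\cA$, and $\inf\p_y\xi^\pm>0$.
\end{proposition}

\underline{\sl Step~4: Averaging}.
In a frame moving at speed~$M$, different harmonics of a function in~$E$ oscillate at different rates, and each of them can be selected by resonance. In the limit $M\to\infty$, any $E_\Lambda$-valued control becomes available, and Proposition~\ref{p2.6} follows from Steps~2 and~3.

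\section{Cauchy problem}
\label{s3}
\subsection{Preliminary facts}
\label{s3.1}
We use the following result from~\cite[Section~3.1]{S14}. For $u_0\in L^\infty$ and $\eta\in C^\infty(J_T,E)$, with $E\subset C_b^\infty$ finite-dimensional, problem~\eqref{1.1}, \eqref{1.2} has a unique bounded solution. It belongs to $C([t_0,T],H_{\rm ul}^s)$ for all~$s$ and $t_0>0$, and its norm in that space is bounded in terms of $s$, $t_0$, $T$, $\|u_0\|_{L^\infty}$, and the norms of $h+\eta$.

Equation~\eqref{2.2} is an ordinary differential equation for $(X-y,\dot X)$ whose right-hand side is Lipschitz on bounded sets for each norm~$\|\cdot\|_k$. Its solutions are global, because~$E\subset C_b^\infty$ and the equation for each $y$-derivative is linear in that derivative. They depend continuously on the initial state and on the control in~$L^1$, uniformly in time. If~$X$ is a motion with control~$\eta$ and $\nu\ne0$, then $X(\nu t)$ is a motion with control $\nu^2\eta(\nu t)$ and the same distortion. By the chain rule, the distortion of a composition or an inverse is bounded in terms of the distortions, of the same order, of the maps involved.

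Finally, we recall Bohr's description of~$\cA$. A function $f\in C_b^\infty$ belongs to~$\cA$ if and only if $\|f(\cdot+\theta_n)-f\|_0\to0$ for every sequence $\{\theta_n\}$ such that $e^{i\lambda\theta_n}\to1$ for all $\lambda\in\Gamma$. (This says that~$f$, and hence each of its derivatives, extends continuously to the torus dual to~$\Gamma$, where one can take Fej\'er means.) It follows that~$\cA$ is an algebra containing~$1/f$ whenever $f\in\cA$ and $\inf f>0$. It is invariant under composition with~$\xi$ and~$\xi^{-1}$ if $\xi-y\in\cA$ and $\inf\p_y\xi>0$. Moreover, for a motion from rest with an $E$-valued control we have $X(t)-y,\dot X(t)\in\cA$, since $X(t,y+\theta_n)-\theta_n$ is the motion from rest with control $\eta(t,\cdot+\theta_n)$.

\subsection{The viscous equation in Lagrangian coordinates}
\label{s3.2}
Let~$X$ be a regular motion on $[t_0,t_0+\tau]\subset(0,T]$ with a smooth control, and let~$u$ be a solution of~\eqref{1.1} with the same control on that interval. We set
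\begin{equation}\label{3.1}
D=\p_yX,\qquad w=D\,\bigl(u(t,X)-\dot X\bigr)-\mu\p_y\log D.
\end{equation}

\begin{lemma}\label{l3.1}
For any~$k$ and~$R$ there are $\tau_0,C>0$, independent of the control and of~$t_0$, such that if $\tau\le\tau_0$, $\dd_{k+5}(X)\le R$, and $\|w(t_0)\|_{k+2}\le R$, then
$$
\|w(t)\|_{k+2}\le\|w(t_0)\|_{k+2}+1,\qquad \|w(t)-w(t_0)\|_k\le C\sqrt\tau
$$
for $t_0\le t\le t_0+\tau$.
\end{lemma}

\begin{proof}
The function $v=u-U$ satisfies
$$
\p_tv+\p_x(Uv)=\p_x\bigl(\mu\p_xv-\tfrac12v^2+\mu\p_xU\bigr)+h.
$$
Let us compose this equation with~$X$ and multiply it by~$D$. The left-hand side becomes~$\p_tz$, where $z=Dv(t,X)$. Since $(\p_xU)(t,X)=\p_t\log D$, the term containing~$U$ on the right is a time derivative, and we obtain
\begin{equation}\label{3.2}
\p_tw=\p_y\Bigl(\frac\mu D\,\p_y\frac zD-\frac{z^2}{2D^2}\Bigr)+D\,h(t,X),\qquad z=w+\mu\p_y\log D.
\end{equation}
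Hence, for $j\le k+2$, the derivative $w_j=\p_y^jw$ solves an equation
$$
\p_tw_j=\mu D^{-2}\p_y^2w_j+b_j\p_yw_j+F_j,
$$
in which~$b_j$ is bounded and $|F_j|\le C_R\bigl(1+\|w\|_{k+2}^2+\|h\|_{k+2}\bigr)$. The maximum principle gives
$$
\|w(t)\|_{k+2}\le\|w(t_0)\|_{k+2}+C_R\int_{t_0}^t\bigl(1+\|w\|_{k+2}^2+\|h\|_{k+2}\bigr)\,dt'.
$$
As $\|h\|_{k+2}\in L^2(J_T)$, the first inequality follows for small~$\tau$. The second is obtained by integrating~\eqref{3.2} in time.
\end{proof}

\section{Proof of Theorems~\ref{t2.2} and~\ref{t2.3}}
\label{s4}
\subsection{Reduction: Proposition~\ref{p2.6} implies Theorem~\ref{t2.3}}
\label{s4.1}
Let $\tau\in(0,T/2)$ and $\nu=4T_1/\tau$. We apply Proposition~\ref{p2.6} with $\psi$, $k$, $\e$ replaced by $\psi/(2\nu)$, $k+5$, $\tau/\nu$. We set $\Psi=X^-(T_1)^{-1}\circ X^+(T_1)$ and
$$
\widetilde X(t)=\begin{cases}
X^+(t),&0\le t\le T_1,\\
X^-(2T_1-t)\circ\Psi,&T_1\le t\le2T_1,\\
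\widetilde X(4T_1-t),&2T_1\le t\le4T_1.
\end{cases}
$$
The path $X(t)=\widetilde X(\nu(t-T+\tau))$ is continuous on $[T-\tau,T]$, and its state at both endpoints is~$(y,0)$. The times $T-\frac{3\tau}4$ and $T-\frac\tau4$ divide it into three regular motions, whose distortions~$\dd_{k+5}$ are bounded independently of~$\tau$. Their controls, extended by zero to $[0,T-\tau]$, form a function $\eta\in C^\infty(J_T,E)$.

Let~$u$ be the corresponding solution of~\eqref{1.1}, \eqref{1.2} and let~$w$ be given by~\eqref{3.1}. Then $w(T-\tau)=u^0(T-\tau)$ and $w(T)=u(T)$. At the first junction the velocity field changes from $\nu U^+(T_1)$ to $-\nu U^-(T_1)$, and at the second from $\nu U^-(T_1)$ to $-\nu U^+(T_1)$. In both cases, $w$ jumps by
$$
\nu\,\p_yX^+\,(U^++U^-)\circ X^+\big|_{t=T_1},
$$
which differs from $\psi/2$ by less than~$\tau$ in the norm $\|\cdot\|_{k+2}$. For small~$\tau$ we can apply Lemma~\ref{l3.1} to the three motions in turn, with~$R$ independent of~$\tau$. This yields
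$$
\|u(T)-u^0(T-\tau)-\psi\|_k\le3C\sqrt\tau+2\tau.
$$
Since $\|u^0(T-\tau)-u^0(T)\|_k\to0$ as $\tau\to0$, Theorem~\ref{t2.3} follows.

\subsection{Saturation: proof of Proposition~\ref{p2.7}}
\label{s4.2}
Any $f\in E_\Lambda$ is admissible: the control $f/\tau$ on $[0,\tau]$ gives $X(t)=\xi+O(\tau)$ and $\dot X(\tau)=p+f(\xi)+O(\tau)$. A finite succession of approximate transitions can be realised with any accuracy. Indeed, it suffices to choose the controls starting from the last one and to use the continuous dependence on the initial state. In particular, a sum of admissible functions is admissible.

Suppose that all real multiples of~$f$ are admissible. Let us add $nf(\xi)$ to the velocity, move with zero control during the time~$n^{-2}$, and then use the admissible function~$-nf$. The position stays within $O(1/n)$ of~$\xi$ and ends at $\xi_n=\xi+n^{-1}f(\xi)+n^{-2}p$. The final velocity is
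$$
p+n\bigl(f(\xi)-f(\xi_n)\bigr)=p-(f\p_xf)(\xi)+O(1/n).
$$
Hence $-f\p_xf$ is admissible.

Let~$\Gamma'$ consist of~$0$ and of those $\lambda\ne0$ for which all elements of~$E_{\{\lambda\}}$ are admissible. This set is symmetric and contains~$\Lambda$. For distinct non-zero $\lambda,\lambda'\in\Gamma'$ and $c,\alpha\in\R$, we define real functions~$f_1,f_2$ by $f_1+if_2=c\,(e^{i(\lambda x+\alpha)}+e^{i\lambda'x})$. Then
$$
-f_1\p_xf_1-f_2\p_xf_2=c^2(\lambda-\lambda')\sin\bigl((\lambda-\lambda')x+\alpha\bigr)
$$
is admissible, so that $\lambda-\lambda'\in\Gamma'$. Thus~$\Gamma'$ is a group, and $\Gamma\subset\Gamma'$. If $0\in\Lambda$, the constants are admissible as well. The proposition is proved.

\subsection{Acceleration: proof of Proposition~\ref{p2.8}}
\label{s4.3}
We normalise~$g$ to have mean value~$1$ and set $g_-=\inf g$, $g_+=\sup g$. Let $G_0=g-1$, and let~$G_1$, $G_2$ be the trigonometric polynomials with zero mean value such that $\p_xG_{j+1}=G_j$.

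The first stage produces an almost uniform flow. In a rescaled time, the particles will obey a damped equation whose friction decreases slowly, in the spirit of the quasi-static deformations of Coron and Tr\'elat~\cite{CT}.

\begin{lemma}\label{l4.1}
For any $m_0\ne0$ there is a regular motion from rest, with a piecewise smooth $\R g$-valued control, whose final velocity field satisfies $\|U-m_0\|_1<\frac14$.
\end{lemma}

\begin{proof}
The substitution $X(t,y)\mapsto-X(t,-y)$ replaces the profile by~$g(-x)$, so we may assume that $m_0>0$. By rescaling time, it suffices to make $\|U/c-1\|_1$ arbitrarily small for some $c>0$. We may start from any state $(y,c'g(y))$, since a short pulse leads from rest arbitrarily close to it and the conclusion is stable under small perturbations.

Fix $\gamma>2+4g_+^2/g_-^2$ and a small $s_0>0$. We introduce a new time $s\ge s_0$ by $ds=s^\gamma dt$, denote $d/ds$ by a prime, and set $\beta=\gamma/s$ and $P=X'$. For the control $\beta s^{2\gamma}g$ and the initial state $(y,s_0^\gamma g(y))$, Eq.~\eqref{2.2} takes the form
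\begin{equation}\label{4.1}
X'=P,\quad P'=\beta\,(g(X)-P),\qquad X(s_0)=y,\quad P(s_0)=g(y).
\end{equation}
It follows that $g_-\le P\le g_+$ and $|P'|\le\beta g_+$.

Let us show that the motion is regular. The functions $D=\p_yX$ and~$P$ satisfy
$$
D''+\beta D'=\beta\,\p_xg(X)D,\qquad P''+\beta P'=\beta\,\p_xg(X)P+\beta'(g(X)-P).
$$
Hence $W=PD'-P'D$ satisfies $W'+\beta W=-\beta'(g(X)-P)D$. As long as $D>0$, the function $q=PW/(\beta D)$ therefore solves the Riccati equation
\begin{equation}\label{4.2}
s\,q'=-\gamma P^{-2}q^2-(\gamma-1)q+P\,(g(X)-P).
\end{equation}
Let $q_*=g_-^2/2$. For $q=-q_*$, the right-hand side of~\eqref{4.2} is at least $(\frac\gamma2-1)q_*-g_+^2>0$. For $q=q_*$, it is at most $-(\gamma-1)q_*+g_+^2<0$. Since $q(s_0)=s_0\gamma^{-1}g^2\p_xg$, for small~$s_0$ we have $|q|<q_*$ initially, and this inequality persists. Consequently,
\begin{equation}\label{4.3}
|D'/D|=\bigl|\beta qP^{-2}+P'/P\bigr|\le C/s.
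\end{equation}
Thus~$D$ is bounded away from zero on each bounded interval of~$s$, uniformly in~$y$.

Next, let $N=P-1-\beta G_1(X)/P$. By~\eqref{4.1}, we have $N'=-\beta N+O(s^{-2})$, that is, $(s^\gamma N)'=O(s^{\gamma-2})$. Hence~$N$ and $P-1$ are $O(1/s)$, uniformly in~$y$. Since $U\circ X=s^\gamma P$ and $(\p_xU)\circ X=s^\gamma D'/D$, we conclude from~\eqref{4.3} that $\|s^{-\gamma}U-1\|_1=O(1/s)$. It remains to stop at a large~$s$.
\end{proof}

In the second stage, the speed is raised from~$m_0$ to $M=m_0\sigma^{-3}$ in unit time, where $\sigma\in(0,1]$ is arbitrary. For $t\in[0,1]$, we set
$$
d=\sigma+(1-\sigma)\cos^2\tfrac{\pi t}2,\qquad m=m_0d^{-3},\qquad b=\dot m/m,\qquad\theta(t)=\int_0^tm\,dt'.
$$
Then $b(0)=b(1)=0$ and $|b^{(j)}|\le C_jd^{-1-j}$, uniformly in~$\sigma$ and~$m_0$. We use the control $\dot m(t)g$ and the variables $z=(\xi,p)$ defined by
$$
X=\theta+\xi,\qquad \dot X=m+p+bG_1(X).
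$$
A direct calculation transforms~\eqref{2.2} into
$$
\dot z=(p,0)+\p_X{\mathsf H}(t,X,p),\qquad
{\mathsf H}=\bigl(bG_2,\,-bpG_1-\tfrac12b^2G_1^2-\dot bG_2\bigr),
$$
where $G_j=G_j(X)$. Since $\dot X=m+\dot\xi$, the new variable $\tilde z=(\tilde\xi,\tilde p)=z-m^{-1}{\mathsf H}$ satisfies
$$
\dot{\tilde z}=(p,0)-\p_t(m^{-1}{\mathsf H})-m^{-1}\bigl(\dot\xi\,\p_X{\mathsf H}+\dot p\,\p_p{\mathsf H}\bigr),
$$
with~$\p_t$ taken at fixed~$(X,p)$. On the strip $|p|\le3$, the functions $\dot\xi$ and~$\p_p{\mathsf H}$ are $O(d^{-1})$, the functions ${\mathsf H}$, $\p_X{\mathsf H}$, and~$\dot p$ are $O(d^{-2})$, and $\p_t{\mathsf H}=O(d^{-3})$. As $m^{-1}=d^3/m_0$, we get
\begin{equation}\label{4.4}
\tilde z=z+O\bigl(d/|m_0|\bigr),\qquad\dot{\tilde z}=(\tilde p,0)+O\bigl(1/|m_0|\bigr).
\end{equation}
These remainders are functions of~$(t,z)$. The same estimates hold for each of their derivatives in~$z$, with constants independent of~$\sigma$ and~$m_0$.

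For large~$|m_0|$, the map $z\mapsto\tilde z$ is thus a diffeomorphism of the strip onto a set containing $\{|\tilde p|\le2\}$. By~\eqref{4.4} and Gronwall's inequality, the flow $z(0)\mapsto z(t)$ differs on $\{|p|\le1\}$ from the free flow $(\xi,p)\mapsto(\xi+tp,p)$ by at most $C_k/|m_0|$ in~$C^k$, for every~$k$. We fix~$|m_0|$ so large that all first derivatives of this difference are less than~$\frac18$.

We now let this flow follow the motion given by Lemma~\ref{l4.1}, which does not depend on~$\sigma$. The initial points are $z(0)=(x,U(x)-m_0)$, $x\in\R$. Therefore $\p_x\xi(t)\ge\frac12$, and each derivative of~$\xi(t)$ in~$x$ is bounded uniformly in~$t$ and~$\sigma$. This proves the regularity and the bounds for the distortion.

It remains to pass to the limit $\sigma\to0$. For any $t<1$, the function~$m$ converges in $C^\infty([0,t])$, so that~$\tilde z(t)$, regarded as a function of~$y$, converges in every norm~$\|\cdot\|_k$. By~\eqref{4.4}, $\tilde z$ is Lipschitz in~$t$ for these norms, uniformly in~$\sigma$. Hence $\tilde z(1)$ converges, and so does $z(1)=\tilde z(1)+O(\sigma)$. Since $b(1)=0$, this is~\eqref{2.4} with $\theta_M=\theta(1)$. The inclusions $\xi^\pm-y,p^\pm\in\cA$ follow from Section~\ref{s3.1}, and the bound for~$\dd_0$ gives $\inf\p_y\xi^\pm>0$. Adding an initial period of rest makes the duration~$T_0$ the same for both signs of~$m_0$. Proposition~\ref{p2.8} is proved.

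\subsection{Averaging: proof of Proposition~\ref{p2.6}}
\label{s4.4}
It is enough to construct piecewise smooth controls, because they can be approximated in~$L^1$ by smooth ones with compact support. It is also enough to bound the durations by a fixed~$T_1$, because a period of rest can be added at the beginning. Under~(T), we take $X^-\equiv y$ and obtain~$X^+$ from Proposition~\ref{p2.7}, applied with $k+1$ to the state~$(y,0)$ and to a trigonometric polynomial close to~$\psi$.

Suppose that~(P) holds. We take $X^-=X_{-M}$ with a large $M>0$. By~\eqref{2.4}, its final velocity field is
$$
U^-(x)=-M+v_M(x-\theta_{-M}),\qquad v_M\to v:=p^-\circ(\xi^-)^{-1}\quad\mbox{in $C_b^\infty$},
$$
and $v\in\cA$. Let $\delta\in(0,\frac12)$. By Section~\ref{s3.1}, the function $(\psi/\p_y\xi^+-p^+)\circ(\xi^+)^{-1}-v$ belongs to~$\cA$. Hence there is a trigonometric polynomial~$f$ with frequencies in~$\Gamma$ such that
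\begin{equation}\label{4.5}
\bigl\|p^++f(\xi^+)+v(\xi^+)-\psi/\p_y\xi^+\bigr\|_k<\delta.
\end{equation}
Since $0\in\Lambda$, Proposition~\ref{p2.7} provides a piecewise constant control $\zeta=\sum_{\lambda\in\Lambda}c_\lambda(t)e^{i\lambda x}$ on an interval $[0,\tau]$, $\tau<\delta$, whose motion~$\Xi$ issued from $(\xi^+,p^+)$ satisfies
\begin{equation}\label{4.6}
\sup_{t\le\tau}\|\Xi(t)-\xi^+\|_{k+1}<\delta,\qquad\|\dot\Xi(\tau)-p^+-f(\xi^+)\|_{k+1}<\delta.
\end{equation}
None of these objects depends on~$M$.

For $\lambda\in\Lambda$, we choose $f_\lambda\in E+iE$ in which $e^{i\lambda x}$ has coefficient~$1$. Counting time from~$T_0$, we continue~$X_M$ with the $E$-valued control
$$
\eta(t,x)={\rm Re}\sum_{\lambda\in\Lambda}c_\lambda(t)e^{-i\lambda(\theta_M+Mt)}f_\lambda(x),\qquad0\le t\le\tau.
$$
Let $\Xi_M=X_M-\theta_M-Mt$. Then $\ddot\Xi_M-\zeta(t,\Xi_M)$ is the real part of a finite sum of terms
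$$
c(t)\,e^{i(\lambda'-\lambda)(\theta_M+Mt)}\,e^{i\lambda'\Xi_M},\qquad\lambda'\ne\lambda,
$$
with piecewise constant~$c$. Integration by parts shows that their time integrals are $O(1/M)$ in the norm $\|\cdot\|_{k+1}$, as long as $(\Xi_M,\dot\Xi_M)$ stays within distance~$1$ of $(\Xi,\dot\Xi)$ in that norm. By~\eqref{2.4} and Gronwall's inequality,
\begin{equation}\label{4.7}
\sup_{t\le\tau}\bigl(\|\Xi_M-\Xi\|_{k+1}+\|\dot\Xi_M-\dot\Xi\|_{k+1}\bigr)\to0\quad\mbox{as $M\to\infty$}.
\end{equation}

The function~$v$ and its derivatives are almost periodic. Thus there is~$L$, independent of~$M$, and $s_M\in[0,L]$ such that $\vartheta=\theta_M+M\tau+s_M-\theta_{-M}$ satisfies $\|v(\cdot+\vartheta)-v\|_k<\delta$. We continue the motion with zero control during the time~$s_M/M$, which changes~$\Xi_M$ by $O(1/M)$, and call the result~$X^+$. At the final time,
$$
\p_yX^+\,(U^++U^-)\circ X^+=\p_y\Xi_M\,\bigl(\dot\Xi_M+v_M(\Xi_M+\vartheta)\bigr).
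$$
By~\eqref{4.5}--\eqref{4.7}, inequality~\eqref{2.3} holds if we first take~$\delta$ small and then~$M$ large. For such a choice, the durations do not exceed $T_0+1$, and by~\eqref{4.6} and~\eqref{4.7} the distortions are less than $B_k:=\sup_M\dd_k(X_M)+1$, where~$X_M$ are the motions of Proposition~\ref{p2.8}. This proves Proposition~\ref{p2.6} and Theorem~\ref{t2.3}.

\subsection{Local approximation: proof of Theorem~\ref{t2.2}}
\label{s4.5}
Suppose that~$\Lambda$ contains two incommensurable numbers, so that~$\Gamma$ is dense in~$\R$. Let $\varphi=\hat u-u^0(T)$. Mollifying~$\varphi$ and multiplying it by a cut-off function, we obtain $\varphi_1\in C^\infty$ supported in $[-r-1,r+1]$ such that
$$
\|\varphi_1-\varphi\|_{H^s([-r,r])}<\e/2,\qquad\|\varphi_1\|_{H_{\rm ul}^s\cap L^\infty}\le C_s\|\varphi\|_{H_{\rm ul}^s\cap L^\infty}.
$$
We choose $\omega\in\Gamma$ with $0<\omega<\pi/(2r+4)$ and set
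$$
\psi(x)=\sum_{j\in\Z}(-1)^j\varphi_1(x-j\pi/\omega).
$$
This function is smooth and $2\pi/\omega$-periodic, so it belongs to~$\cA$, and its mean value is zero. It coincides with~$\varphi_1$ on $[-r,r]$ and has the same norm in $H_{\rm ul}^s\cap L^\infty$. Theorem~\ref{t2.3}, with $k=s$ and a sufficiently high accuracy, gives~\eqref{2.1} with
$$
K_s=1+\|u^0(T)\|_{H_{\rm ul}^s\cap L^\infty}+C_s\|\hat u-u^0(T)\|_{H_{\rm ul}^s\cap L^\infty}.
$$
By Section~\ref{s3.1}, this number is bounded in terms of the norms of the data.

Conversely, if all non-zero frequencies are commensurable, then the elements of~$E$ have a common period $l>0$. The function
$$
F(t,x)=\int_x^{x+l}u(t,x')\,dx'-\int_0^t\!\int_0^l\eta\,dx'dt'
$$
satisfies the equation
$$
\p_tF-\mu\p_x^2F+\tfrac12\bigl(u(t,x+l)+u(t,x)\bigr)\p_xF=\int_x^{x+l}h\,dx'.
$$
By the maximum principle, $|F|\le l\,\bigl(\|u_0\|_{L^\infty}+\|h\|_{L^1(J_T,L^\infty)}\bigr)$. Hence the difference $\int_0^lu(T)\,dx-\int_l^{2l}u(T)\,dx$ is bounded independently of the control, which rules out approximate controllability. Theorem~\ref{t2.2} is proved.

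\section{Proof of Theorem~\ref{t2.4} and Corollary~\ref{c2.5}}
\label{s5}
The two zeros trap the backward characteristics between them. We use this to show that a sharp minimum of a primitive of~$u(T)$ between the zeros can be traced back in time until the control becomes strong. A strong control, in turn, makes the primitive comparably small on average over a much larger set. Steep parabolas are therefore out of reach.

\subsection{Setting}
\label{s5.1}
We write $g=g_n$, $\ell=\ell_n$, $I=[0,\ell]$, $V(x)=\int_0^xg$, and $H(t,x)=\int_0^xh$, and assume that~$n$ is large. The constants $c_0,C_0,C_1,\dots$ depend only on the sequence~$\{g_n\}$. The letter~$C$ denotes constants that may also depend on $n$, $\mu$, $T$, and~$h$, but not on~$u_0$ or the control.

Choose~$R$ so that~$V_*$ takes both signs on $(-R,R)$. Let~$\rho$ be the probability density proportional to $(R^2-x^2)_+^4e^{\beta V_*(x)}$, where $\beta\in\R$ is chosen by the intermediate value theorem so that $\int V_*\rho=0$. Then
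$$
\nu_n:=\max_{x\in I}\Bigl|V(x)-\int V\rho\Bigr|\to0\quad\mbox{as $n\to\infty$}.
$$
For $|\theta|\le1$, let~$\rho^\theta$ be the image of~$\rho$ under the flow of the vector field~$g$, so that $\p_\theta\rho^\theta+\p_x(g\rho^\theta)=0$. These densities are supported in a fixed interval $[-r,r]$. They are uniformly bounded, and so are the integrals $\int(\p_x\rho^\theta)^2/\rho^\theta$. Moreover, for some $c_0>0$ and $C_0\ge1$,
\begin{equation}\label{5.1}
\int g^2\rho^\theta\ge c_0,\qquad\Bigl|\int f\rho-f(x)\Bigr|^2\le C_0\int(\p_xf)^2\rho\quad\mbox{for $x\in I$, $f\in C^1$}.
\end{equation}
The first inequality holds because $\int g_*^2\rho>0$ and~$g$ changes by a bounded factor along its own flow. The second follows on integrating by parts, since $\int_{x'}^R\rho$ for $x'\ge0$ and $\int_{-R}^{x'}\rho$ for $x'\le R/2$ are bounded by a multiple of~$\rho(x')$. We set
$$
K=\max\bigl\{4,\,4(16C_0+3)/c_0\bigr\},\qquad\kappa=\ell K.
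$$
The only further conditions on~$n$ will be that $\nu_nK\le1$ and that~$\kappa$ is small in terms of the constants~$C_i$.

Let~$u$ be a solution with $\eta=a(t)g$. It has a primitive~$w$ in~$x$, unique up to an additive constant, such that $\p_tw=\mu\p_xu-\frac12u^2+H+aV$. Setting
$$
A(t)=\int_t^Ta\,dt',\qquad L(t)=\int_t^TA^2dt',\qquad W=w+AV,
$$
we have
\begin{equation}\label{5.2}
\p_tW=\mu\p_xu-\tfrac12u^2+H,\qquad\p_xW=u+Ag,\qquad W(T)=w(T).
\end{equation}
For a number $0<\delta<\min\{1,T\}$ to be fixed below, let~$t_*<T$ be the larger of $T-\delta$ and $\max_{T-\delta\le t\le T}\bigl(t-K^2/L(t)\bigr)$, where $K^2/0=+\infty$. Then
\begin{equation}\label{5.3}
L(t)\le K^2/d(t)\quad\mbox{for $t_*<t\le T$},\qquad\mbox{where $d(t)=t-t_*$}.
\end{equation}
Finally, let $f_1(\sigma)=\sin^2(\pi\sigma)$ and let $f_2\in C_0^\infty((0,1))$ be non-negative with $f_2(\frac12)=3$. We consider solutions for which
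\begin{equation}\label{5.4}
\int_Ie^{-w(T)/2\mu}f_1(x/\ell)\,dx\le\tfrac12,\qquad\int_Ie^{-w(T)/2\mu}f_2(x/\ell)\,dx=1.
\end{equation}
The equality merely fixes the additive constant in~$w$.

\subsection{Trapping}
\begin{lemma}\label{l5.1}
One can choose~$\delta$, independently of~$u_0$ and~$a$, so that~\eqref{5.4} implies
$$
\min_IW(t)\le C+1/d(t)\quad\mbox{for $t_*<t\le T$}.
$$
\end{lemma}

\begin{proof}
{\sl Step~1: An inviscid solution}. We solve~\eqref{2.2} backwards from $X(T)=y$, $\dot X(T)=0$, for $y\in I$. The endpoints of~$I$ do not move. Hence the velocity field~$U$ is defined on~$I$ and vanishes at its endpoints, and it can be continued as long as~$\p_xU$ is bounded. Let
$$
|f|_j=\sum_{i=0}^j\ell^{i-1}\max_I|\p_x^if|
$$
be the $C^j$ norm of a vector field after rescaling~$I$ to unit length. Since~$g$ vanishes at both ends of~$I$, we have $|g|_4\le C_1\ell$. The function $Q=U+Ag$ satisfies $\p_tQ+U\p_xQ=AU\p_xg$ and $Q(T)=0$. Differentiating up to three times and integrating along the characteristics, we get
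$$
|Q(t)|_3\le C_2\int_t^T\bigl(|Q|_3^2+\ell^2A^2\bigr)\,dt'.
$$
If $|Q|_3\le\kappa/d$ on $[t,T]$, then~\eqref{5.3} gives $|Q(t)|_3\le2C_2\kappa^2/d(t)$. For $2C_2\kappa<1$, it follows by continuity that~$U$ exists on $(t_*,T]$ and that $|Q|_3\le\kappa/d$ there. Therefore
\begin{equation}\label{5.5}
\int_t^T|U|_3^2\,dt'\le\frac{C_3\kappa^2}{d(t)},\qquad\int_t^T|U|_3\,dt'\le C_3\kappa\Bigl(1+\log\frac1{d(t)}\Bigr).
\end{equation}
The second estimate follows from the first by the Cauchy--Schwarz inequality on the intervals over which~$d$ doubles.

The function $\sigma(t,x)=\ell^{-1}X(t)^{-1}(x)\in[0,1]$ solves $\p_t\sigma+U\p_x\sigma=0$. By~\eqref{5.5} and Gronwall's inequality,
\begin{equation}\label{5.6}
\|\sigma(t)\|_{C^3(I)}+\|1/\p_x\sigma(t)\|_{C(I)}\le C\,d(t)^{-C_4\kappa}.
\end{equation}

{\sl Step~2: Duality}. Let $S=-AV+\frac12\int_t^TU^2dt'$, so that $\p_xS=U$ and $\p_tS=aV-\frac12U^2$. The Hopf--Cole substitution $\Phi=e^{(S-w)/2\mu}$ gives
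$$
\p_t\Phi+U\p_x\Phi+\tfrac12(\p_xU)\Phi=\mu\p_x^2\Phi-\tfrac1{2\mu}H\Phi.
$$
The functions $\chi_j=(\p_x\sigma)^{1/2}f_j(\sigma)$, $j=1,2$, are annihilated by the operator on the left. They vanish at the endpoints of~$I$ together with their first derivatives. Hence $F_j(t)=\int_I\Phi\chi_j\,dx$ satisfies
$$
\dot F_j=\int_I\Phi\,\bigl(\mu\p_x^2\chi_j-\tfrac1{2\mu}H\chi_j\bigr)\,dx.
$$
Now $\p_x^2\chi_1$ is a quadratic form in $\cos(\pi\sigma)$ and $\sin(\pi\sigma)$ in which $\cos^2(\pi\sigma)$ has the positive coefficient $2\pi^2(\p_x\sigma)^{5/2}$. Completing the square and using~\eqref{5.6} with small~$\kappa$, we get $\p_x^2\chi_1\ge-Cd^{-1/4}\chi_1$. As~$f_2$ has compact support in $(0,1)$, we also have $\chi_2\le C\chi_1$ and $|\p_x^2\chi_2|\le Cd^{-1/4}\chi_1$. Thus
$$
\dot F_1\ge-\alpha F_1,\qquad\dot F_2\le\alpha F_1,\qquad\alpha(t)=C\bigl(d(t)^{-1/4}+\|h(t)\|_0\bigr).
$$
The constants so far do not depend on~$\delta$, and $\int_{t_*}^T\alpha\le C\sqrt\delta$. We fix~$\delta$ so that $C\sqrt\delta\le\log2$. By~\eqref{5.4},
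$$
F_2(t)\ge F_2(T)-\Bigl(\exp\int_t^T\alpha\,dt'-1\Bigr)F_1(T)\ge\tfrac12.
$$
Since $\int_I\chi_2\le\sqrt\ell\,\max f_2$, the maximum of~$\Phi(t)$ on~$I$ is bounded below, that is, $\min_I(w-S)\le C$. It remains to note that $W=w-S+\frac12\int_t^TU^2dt'$ and that, by~\eqref{5.5}, the last term is at most $1/d(t)$ for small~$\kappa$.
\end{proof}

\subsection{Spreading}
\begin{lemma}\label{l5.2}
If~\eqref{5.4} holds, then $\min_{|\theta|\le1}\int w(T)\rho^\theta\,dx\le C$.
\end{lemma}

\begin{proof}
For a Lipschitz function $\theta(t)$ with values in $[-1,1]$, let $Y(t)=\int W\rho^{\theta(t)}dx$. Using~\eqref{5.2} and integrating by parts, we find
\begin{align}
\dot Y&=A\dot\theta\int g^2\rho^\theta+\int\Bigl(\bigl(\dot\theta g-\mu\,\p_x\rho^\theta/\rho^\theta\bigr)u-\tfrac12u^2+H\Bigr)\rho^\theta\notag\\
&\le\bigl(A\dot\theta+2\dot\theta^2\bigr)\int g^2\rho^\theta-\frac14\int u^2\rho^\theta+C\bigl(1+\|h\|_0\bigr).\label{5.7}
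\end{align}
If $t_*>T-\delta$, there is $t_1=t_*+\tau<T$ such that $L(t_1)=K^2/\tau$. If $t_*=T-\delta$, we set $\tau=\delta$ and $t_1=T$.

On the interval $[t_1-\tau/2,t_1]$, we take $\theta=0$ and argue as in Nash's lower bound for heat kernels~\cite{Nash}. By Lemma~\ref{l5.1}, we have $\min_IW\le m:=C+2/\tau$ on this interval. Applying~\eqref{5.1} to~$w$ at a point where~$W$ attains this minimum, we get
$$
(Y-m)_+^2\le2C_0\int u^2\rho+2\nu_n^2A^2.
$$
Hence~\eqref{5.7} gives
$$
\dot Y\le-\frac{(Y-m)_+^2}{8C_0}+e(t),\qquad e(t)=\tfrac14\nu_n^2A^2+C\bigl(1+\|h\|_0\bigr).
$$
The function $y=Y-m-\int_{t_1-\tau/2}^te\,dt'$ satisfies $\dot y\le-y_+^2/(8C_0)$, so that $y(t_1)\le16C_0/\tau$, whatever its initial value is. By~\eqref{5.3} and the inequality $\nu_nK\le1$, we obtain
\begin{equation}\label{5.8}
Y(t_1)\le C+(16C_0+3)/\tau.
\end{equation}
If $t_*=T-\delta$, this proves the lemma.

Otherwise, let $t_2=\min\{t_1+\tau,T\}$. By~\eqref{5.3}, we have $L(t_2)\le K^2/(2\tau)$. Therefore
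$$
\int_{t_1}^{t_2}A^2dt\ge\frac{K^2}{2\tau},\qquad\int_{t_1}^{t_2}|A|\,dt\le\sqrt{\tau L(t_1)}=K.
$$
We take $\dot\theta=-A/K$ on $[t_1,t_2]$ and $\dot\theta=0$ afterwards, so that $|\theta|\le1$. Since $K\ge4$, we have $A\dot\theta+2\dot\theta^2\le-A^2/(2K)$ on $[t_1,t_2]$. It follows from~\eqref{5.1} and~\eqref{5.7} that
$$
Y(T)\le Y(t_1)-\frac{c_0K}{4\tau}+C.
$$
By~\eqref{5.8} and the choice of~$K$, we get $Y(T)\le C$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{t2.4}}
Let $w_N=N(x-\ell/2)^2+c_N$, where~$c_N$ is chosen so that~$w_N$ satisfies the equality in~\eqref{5.4}. By Laplace's method, $c_N=-\mu\log N+O(1)$ as $N\to\infty$, and the first integral in~\eqref{5.4}, computed for~$w_N$, tends to~$\frac13$. The densities~$\rho^\theta$ are uniformly bounded, so the integrals $\int(x-\ell/2)^2\rho^\theta$ are bounded away from zero. Hence $\min_\theta\int w_N\rho^\theta\to+\infty$.

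We fix~$N$ so large that this minimum exceeds the constant of Lemma~\ref{l5.2} and the first integral in~\eqref{5.4} is less than~$\frac12$. Let $\hat u\in C_b^\infty$ coincide with~$\p_xw_N$ on $[-r,r]$. If a sequence of final states~$u(T)$ converged to~$\hat u$ in $L^1([-r,r])$, their normalised primitives would converge to~$w_N$ uniformly on that interval. They would eventually satisfy~\eqref{5.4} and violate Lemma~\ref{l5.2}. This proves Theorem~\ref{t2.4}.

\subsection{Proof of Corollary~\ref{c2.5}}
Since~$n_0$ in Theorem~\ref{t2.4} does not depend on~$h$, we are free to translate the profile.

\smallskip
(a) We choose $y_j$ so that $g_0(y_j)\to0$ and $g_0(y_j+\cdot)$ converges uniformly to a trigonometric polynomial~$g_*$. The latter is non-negative and non-constant, so it has an isolated zero at the origin, and~$V_*$ takes both signs. Let $c_n\to0^+$ be any sequence. For large~$n$ there are $\e_n\to0^+$ with $g_*(\pm\e_n)>c_n$. If $j=j(n)\ge n$ is large enough, the function $g_0(y_j+\cdot)-c_n$ is negative at~$0$ and positive at~$\pm\e_n$. It thus has two zeros in $(-\e_n,\e_n)$. Translating the left one to the origin, we obtain a sequence to which Theorem~\ref{t2.4} applies. As~$\{c_n\}$ was arbitrary, (a) follows.

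\smallskip
(b) We assume that $\lambda_1>\lambda_2$ and set $\lambda=(\lambda_1,\lambda_2)$ and $G(\varphi)=c+\cos\varphi_1+\cos\varphi_2$, so that $g(x)=G(\lambda x)$. Let first $0\le c<2$. We claim that the closure of $\{G<0\}$ contains a point~$\varphi_*$ for which $g_*(x)=G(\varphi_*+\lambda x)$ is positive for small $x\ne0$ and~$V_*$ takes both signs.

For $c=0$, we take $\varphi_*=(\pi,0)$. Then $g_*=\cos(\lambda_2x)-\cos(\lambda_1x)$, and~$V_*$ is odd and non-zero. For $0<c<2$, the set $\{G<0\}\cap[0,2\pi]^2$ is non-empty and open, and its closure lies in the interior of the square. We take for~$\varphi_*$ a point of this closure on a supporting line parallel to~$\lambda$. An open set does not meet its supporting line, so $g_*\ge0$ near the origin. The claim follows, since~$g_*$ is analytic and has mean value $c\ne0$.

By Kronecker's theorem, there are~$y_n$ such that $g(y_n)<0$ and $\lambda y_n\to\varphi_*$ modulo~$2\pi\Z^2$. Then $g(y_n+\cdot)\to g_*$ uniformly, and these functions have zeros on both sides of the origin at distances tending to zero. Theorem~\ref{t2.4} applies as in~(a). For $-2<c<0$, we repeat the argument with~$-G$ and the square $[-\pi,\pi]^2$. The corollary is proved.

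\end{document}
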